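\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\makeatletter
\renewcommand*{\@secnumfont}{\bfseries}
\def\section{\@startsection{section}{1}%
  \z@{.7\linespacing\@plus\linespacing}{.5\linespacing}%
  {\normalfont\bfseries\centering}}
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\itshape}}
\makeatother

\newcommand*{\bC}{\mathbb{C}}
\newcommand*{\bQ}{\mathbb{Q}}
\newcommand*{\fS}{\mathfrak{S}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of Yin's theorem on powers of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

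\begin{abstract}
Yin proved that a $K3$ surface $S$ has finite-dimensional motive exactly when, on every power of $S$, the ring generated by divisors and diagonals injects into cohomology. We give an elementary proof. The spectral analysis of an intersection matrix, and with it all representation theory, is replaced by summing a rectangular array of transpositions in two ways.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent Fix a field $k$ and a smooth projective $K3$ surface $S$ over $k$. Let $R(S^n) \subset \CH(S^n)$ be the smallest $\bQ$-subalgebra containing the divisor classes pulled back from the factors and the classes of the diagonals $\{x_i = x_j\}$. The following statement was proposed by Voisin (\cite{Voi08}, Conjecture~1.6).

\subsection*{Conjecture} --- \textit{For every $n \geq 1$, a homologically trivial class in $R(S^n)$ is zero.}

\medskip
Voisin observed that it forces the Chow motive of $S$ to be finite-dimensional in the sense of Kimura and O'Sullivan (\cite{Voi14}, Section~5.1), and Yin established the converse \cite{Yin15}. This note gives a new proof of the resulting equivalence.

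\subsection*{Theorem \textup{(Yin)}} --- \textit{The surface $S$ satisfies the conjecture if and only if its Chow motive is finite-dimensional.}

\medskip
Yin's proof splits the intersection matrix of $R(S^n)$ into blocks. It reads off their kernels from a theorem of Hanlon and Wales \cite{HW89}, which decomposes the space spanned by perfect matchings into irreducible representations and computes an eigenvalue on each. Generators of the kernels are then found using Specht modules. The eigenvalues have a shorter derivation, due to Zinn-Justin \cite{ZJ10}, through Young's orthogonal idempotents. Alternatively, one may appeal to the second fundamental theorem of invariant theory for the orthogonal group (\cite{LZ15}, \cite{LZ21}; see \cite{PTY21} for the symplectic counterpart of this route).

None of these results is needed here. Let $b = 22 - \rho$, where $\rho$ is the Picard rank of $S$, and look at the first $n$ for which the intersection pairing on $R(S^n)$ degenerates. Every contraction of a class $z$ in the radical is zero, and this gives $\sum_{j \neq i} (i\,j)z = (1 - b)z$ for each $i$. Choose $z \neq 0$ alternating in as many indices as possible, say $1, \ldots, r$. Summing the classes $(i\,j)z$ with $i \leq r < j$ by rows and by columns, we find
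\begin{equation*}
n - r = r(r - b).
\end{equation*}
The left-hand side is positive, whereas finite-dimensionality says that $r \leq b$.

The preliminary material is standard. The transcendental projector comes from \cite{KMP07}, and the spanning set of monomials from \cite{Voi08} and \cite{Yin15}. Identity \eqref{eq:brauer} below is also known: it describes the action of Nazarov's Jucys--Murphy element of the Brauer algebra on matchings \cite{Naz96}. Its sum over $i$ is a case of \cite{DWH99}, Lemma~3.2, which is applied there and in \cite{CDM09}, Section~4 to modules killed by all contractions, giving a condition on the contents of Young diagrams. Our contribution is to apply the identity to a minimal counterexample in the Chow ring and to conclude by the double count. Beyond the general theory of cycles and $K3$ surfaces, we quote only the Beauville--Voisin relations and two basic results of Kimura.

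As in \cite{Yin15}, the theorem combines with \cite{Voi08}, Proposition~2.5 to give cases of the Beauville--Voisin conjecture.

\subsection*{Corollary} --- \textit{Suppose that $k$ is algebraically closed and that $S$ has finite-dimensional motive. Then on each Hilbert scheme $S^{[n]}$, the divisor classes and the Chern classes of the tangent bundle generate a $\bQ$-algebra that injects into cohomology.}

\subsection*{Notation and conventions} --- All Chow groups and motives have rational coefficients, and $\deg$ is the degree of the zero-dimensional component of a class. We write $\cl$ for the cycle class map to a fixed Weil cohomology $H$. The space $H(S)$ has dimension $24$ and lies in even degrees. We put $S^0 = \Spec k$ and $R(S^0) = \bQ$.

The symmetric group $\fS_n$ acts on $R(S^n)$ by permuting the factors, and $(i\,j)$ denotes a transposition. An element $z$ of a $\bQ[\fS_n]$-module is \emph{alternating} in a set of indices if $gz = \sgn(g)z$ for all permutations $g$ of that set.

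\section{Preliminaries}

\subsection{The Beauville--Voisin relations} --- Let $o = c_2(S)/24$, a zero-cycle of degree $1$, and let $\delta \in \CH^2(S^2)$ be the diagonal. Subscripts indicate pull-back to $S^n$ from the corresponding factors. Beauville and Voisin \cite{BV04} proved\footnote{See the main theorem and Propositions~1.6 and~2.2 in the arXiv version, where $k = \bC$. Rational Chow groups inject under extension of the base field. This settles characteristic $0$ and lets us take $k$ algebraically closed in general. In positive characteristic, it is enough by linearity and polarization to treat an ample line bundle $D = D'$. One then lifts $(S, D)$ to characteristic $0$ by \cite{Del81} and specializes.} that for $D, D' \in \CH^1(S)$ and distinct indices $i, j, l$,
\begin{gather}
D D' = \deg(D D')\, o, \label{eq:bv1} \\
\delta_{i,j} D_i = D_i o_j + o_i D_j, \qquad \delta_{i,j} o_i = o_i o_j, \qquad \delta_{i,j}^2 = 24\, o_i o_j, \label{eq:bv2} \\
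\delta_{i,j} \delta_{i,l} = \delta_{i,j} o_l + \delta_{i,l} o_j + \delta_{j,l} o_i - o_i o_j - o_i o_l - o_j o_l. \label{eq:bv3}
\end{gather}
In particular $R(S) = \bQ \oplus \CH^1(S) \oplus \bQ o$, which has dimension $\rho + 2 = 24 - b$.

\subsection{Monomials} --- By the Hodge index theorem, the pairing $\deg(aa')$ on $R(S)$ is non-degenerate. Choose dual homogeneous bases $\{u^s\}$ and $\{v^s\}$, and put
\begin{equation*}
\pi = \sum_s u^s \times v^s, \qquad \tau = \delta - \pi.
\end{equation*}
The correspondence $\pi$ is symmetric and idempotent, and acts as the identity on $R(S)$. Hence $\tau$ is symmetric and satisfies
\begin{equation} \label{eq:tau}
\tau \circ \tau = \tau, \qquad \pi \circ \tau = 0, \qquad \tau_* R(S) = 0, \qquad \deg(\delta \cdot \tau) = 24 - \dim R(S) = b.
\end{equation}

A \emph{monomial} on $S^n$ will mean a product of classes $\tau_{i,j}$ and $a_i$, with $a \in R(S)$, in which each of the indices $1, \ldots, n$ occurs exactly once (the value $a = 1$ is allowed). A monomial made only of factors $\tau_{i,j}$ is called a \emph{matching}. Let $M_n \subset R(S^n)$ be the span of the matchings; it is zero for $n$ odd. We write $q_i \colon S^n \to S^{n-1}$ and $q_{i,j} \colon S^n \to S^{n-2}$ for the projections that forget the indicated factors.

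\subsection{Lemma} \label{lem:span} --- \textit{The monomials span $R(S^n)$, and $(q_i)_* R(S^n) \subset R(S^{n-1})$.}

\begin{proof}
Consider a product of classes of the form $D_i$, $o_i$ and $\delta_{i,j}$. If a diagonal shares an index with another factor, then \eqref{eq:bv2} or \eqref{eq:bv3} rewrites the product as a combination of products with fewer diagonals. So we may assume that this does not happen. At each index not used by a diagonal, multiply the factors together in $R(S)$. Substituting $\delta = \tau + \pi$ now gives a combination of monomials.

The push-forward of a monomial by $q_i$ replaces a factor $a_i$ with $\deg(a)$, or a factor $\tau_{i,j}$ with $(\tau_* 1)_j = 0$. This proves the second assertion.
\end{proof}

\subsection{Projection onto matchings} \label{sec:proj} --- Let $P_i$ be the operator on $\CH(S^n)$ obtained by letting $\pi$ act on the $i$-th factor:
\begin{equation} \label{eq:P}
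P_i z = \sum_s v^s_i \cdot q_i^* (q_i)_* (u^s_i \cdot z).
\end{equation}
It fixes a monomial containing a factor $a_i$, since $\pi_* a = a$. It kills a monomial containing a factor $\tau_{i,j}$, since $\pi \circ \tau = 0$. Therefore each $1 - P_i$ is the identity on $M_n$, and $\prod_{i=1}^n (1 - P_i)$ maps $R(S^n)$ into $M_n$.

\subsection{Finite-dimensionality} --- A Chow motive is \emph{finite-dimensional} if it is the direct sum of a motive with a vanishing exterior power and a motive with a vanishing symmetric power. We use the following facts from \cite{Kim05}, Sections~5--7.
\begin{itemize}
\item[(a)] Tensor products and direct summands of finite-dimensional motives are finite-dimensional.
\item[(b)] A finite-dimensional motive with zero cohomology is zero.
\end{itemize}

Suppose that the motive $h(S)$ is finite-dimensional. The cohomology of its summand $t = (S, \tau)$ is the orthogonal complement of $\cl(R(S))$, so it is even and has dimension $b$. By (a) and (b) we get $\wedge^{b+1} t = 0$. In other words, the correspondence $\sum_{g \in \fS_{b+1}} \sgn(g)\, g \circ \tau^{\otimes (b+1)}$ is zero. For $n \geq b + 1$, let it act on the first $b + 1$ factors of $S^n$. Since $\tau$ acts on the $i$-th factor as $1 - P_i$, which is the identity on $M_n$, we obtain
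\begin{equation} \label{eq:kimura}
\sum_{g \in \fS_{b+1}} \sgn(g)\, gz = 0 \qquad \text{for all } z \in M_n.
\end{equation}

\section{Proof of the theorem}

\subsection{The radical} --- Suppose first that $S$ satisfies the conjecture. The projector
\begin{equation*}
\frac{1}{25!} \sum_{g \in \fS_{25}} \sgn(g) \prod_{i=1}^{25} \delta_{i,\, 25 + g(i)} \in R(S^{50})
\end{equation*}
defining $\wedge^{25} h(S)$ is homologically trivial, because $H(S)$ is even of dimension $24$. Hence it vanishes, and $h(S)$ is finite-dimensional.

For the other implication, put
\begin{equation*}
N_n = \big\{ z \in R(S^n) : \deg(zw) = 0 \text{ for all } w \in R(S^n) \big\}.
\end{equation*}
This is an $\fS_n$-stable ideal containing the homologically trivial classes of $R(S^n)$, so it suffices to show that it is zero. We have $N_0 = 0$. Moreover $(q_i)_* N_n \subset N_{n-1}$, by Lemma~\ref{lem:span} and the projection formula.

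\subsection{Lemma} \label{lem:min} --- \textit{Suppose that $n$ is the least integer with $N_n \neq 0$. Then every $z \in N_n$ lies in $M_n$ and satisfies}
\begin{equation} \label{eq:key}
\sum_{j \neq i} (i\,j) z = (1 - b) z \qquad (1 \leq i \leq n).
\end{equation}

\begin{proof}
By minimality, for any $w \in R(S^n)$ the class $wz$ has zero push-forward under every $q_i$, and so under every $q_{i,j}$. Formula \eqref{eq:P} gives $P_i z = 0$ for all $i$, whence $z = \prod_i (1 - P_i) z \in M_n$. For the same reason, $z$ is killed by the operators
\begin{equation*}
e_{i,j} \colon y \longmapsto \tau_{i,j} \cdot q_{i,j}^* (q_{i,j})_* (\delta_{i,j} \cdot y).
\end{equation*}
It is therefore enough to check that for every matching $m$,
\begin{equation} \label{eq:brauer}
\sum_{j \neq i} e_{i,j} m = (b - 1) m + \sum_{j \neq i} (i\,j) m.
\end{equation}

Write $j'$ for the index paired with $j$ in $m$. Since $\deg(\delta \cdot \tau) = b$ and $\tau$ is symmetric,
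\begin{equation*}
e_{i,i'} m = bm = (b - 1) m + (i\,i') m.
\end{equation*}
Now let $j \notin \{i, i'\}$. Since $\tau \circ \delta \circ \tau = \tau$, the operator $e_{i,j}$ replaces the factors $\tau_{i,i'} \tau_{j,j'}$ of $m$ with $\tau_{i,j} \tau_{i',j'}$ and leaves the others alone. Exchanging $i$ and $j'$ has the same effect, so
\begin{equation*}
e_{i,j} m = (i\,j') m.
\end{equation*}
As $j \mapsto j'$ permutes the indices outside $\{i, i'\}$, these equalities add up to \eqref{eq:brauer}.
\end{proof}

\subsection{Proposition} \label{prop:count} --- \textit{Let $n \geq 1$, and let $N$ be a non-zero $\bQ[\fS_n]$-module whose elements satisfy \eqref{eq:key}. Let $r \geq 1$ be the largest number of indices in which a non-zero element of $N$ is alternating. Then $n - r = r(r - b)$.}

\begin{proof}
After applying a permutation, we have a non-zero $z \in N$ that is alternating in $1, \ldots, r$. Consider the array of elements $(i\,j) z$ with $1 \leq i \leq r < j \leq n$.

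Fix $j > r$. The identity and the transpositions $(1\,j), \ldots, (r\,j)$ represent the left cosets of $\fS_r$ in the group $G$ of permutations of $\{1, \ldots, r, j\}$. Hence
\begin{equation*}
z - \sum_{i \leq r} (i\,j) z = \frac{1}{r!} \sum_{g \in G} \sgn(g)\, gz.
\end{equation*}
The right-hand side is alternating in $r + 1$ indices, so it is zero (this is the familiar Garnir relation). Thus each of the $n - r$ columns of the array sums to $z$.

Fix $i \leq r$. In \eqref{eq:key}, the $r - 1$ terms with $j \leq r$ are all equal to $-z$, so
\begin{equation*}
\sum_{j > r} (i\,j) z = (1 - b) z + (r - 1) z = (r - b) z.
\end{equation*}
Thus each of the $r$ rows sums to $(r - b) z$. Comparing totals gives $(n - r) z = r(r - b) z$.
\end{proof}

\subsection{End of proof} \label{sec:end} --- Suppose that some $N_n$ is non-zero, and take $n$ minimal. By Lemma~\ref{lem:min}, we have $N_n \subset M_n$ and Proposition~\ref{prop:count} applies to $N_n$. Every matching is fixed by a transposition, so $\sum_{g \in \fS_n} \sgn(g)\, g$ kills $M_n$. Hence no non-zero element of $N_n$ is alternating in all $n$ indices, that is, $r < n$. The equality $n - r = r(r - b)$ now forces $r \geq b + 1$.

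So there is a non-zero $z \in M_n$ that is alternating in $1, \ldots, b + 1$. If $h(S)$ is finite-dimensional, then \eqref{eq:kimura} reads $(b + 1)!\, z = 0$, a contradiction. Therefore $N_n = 0$ for all $n$, and $S$ satisfies the conjecture. \qed

\subsection{Final remarks} --- (i) \ In Section~\ref{sec:end}, finite-dimensionality enters only at the last step. For an arbitrary $S$, the first $n$ with $N_n \neq 0$, if there is one, satisfies $n = r(r - b + 1) \geq 2b + 2$. This recovers Voisin's result that the conjecture holds for $n \leq 2b + 1$ (\cite{Voi08}, Proposition~2.2).

(ii) \ Yin also shows that all relations in $\cl(R(S^n))$ follow from those of Beauville and Voisin and from the vanishing of the determinants $\det(\tau_{i_p, j_q})_{1 \leq p, q \leq b+1}$ on $2b + 2$ distinct indices. The same argument gives this as well. Let $F_n$ be the space of formal combinations of monomials, taken multilinear in the factors from $R(S)$, and let $K_n$ be the kernel of $F_n \to H(S^n)$. Let $I_n \subset K_n$ be spanned by the antisymmetrizations of monomials over $b + 1$ indices that occur in $\tau$-factors. Each of these is either zero or a determinant as above times a monomial in the other indices. By the proof of Lemma~\ref{lem:span}, it is enough to show that $K_n = I_n$.

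Take $n$ minimal with $K_n \neq I_n$. The rules computed above define $P_i$ on formal monomials and $e_{i,j}$ on formal matchings, as composites of contractions to $F_{n-1}$ or $F_{n-2}$ with insertions of new factors. Contractions are compatible with $\cl$ and insertions preserve the spaces $I_\bullet$, so by minimality these operators send elements of $K_n$ into $I_n$. As in Lemma~\ref{lem:min}, every element of $K_n / I_n$ is then represented by a combination of matchings and satisfies \eqref{eq:key}. As in Section~\ref{sec:end}, some non-zero element of $K_n / I_n$ is alternating in $b + 1$ indices, which contradicts the definition of $I_n$.

\end{document}
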